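# Equivariant topological cyclic homology computes equivariant algebraic K-theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a finite group $G$ and a ring $G$-spectrum $R$, we build a $G$-spectrum $\mathrm{ETC}(R)$ from equivariant topological Hochschild homology. We prove that its fixed points are the topological cyclic homology of the categories of equivariant perfect $R$-modules, although the analogous statement for THH is false. This gives a genuine cyclotomic trace and an equivariant Dundas–Goodwillie–McCarthy theorem for every finite group. We then compute the equivariant K-theory, ETC and ETHH of $H\underline{\mathbb F}_p$ for all cyclic $p$-groups. The last computation corrects the equivariant Bökstedt periodicity theorem of Chan–Gotliboym–Klang–Wisdom.

## 1. Introduction

Let $G$ be a finite group, $\mathbb T$ the circle group, and $R$ an associative ring in genuine $G$-spectra. For $H\le G$, let $\mathrm{Perf}_H R$ be the category of compact $R$-modules in genuine $H$-spectra. Restriction and induction make $H\mapsto K(\mathrm{Perf}_H R)$ into a genuine $G$-spectrum $K_G(R)$, the equivariant K-theory of Barwick–Glasman–Shah [BGS]. We use connective K-theory. In the same way, $H\mapsto \mathrm{TC}(\mathrm{Perf}_H R)$ is a $G$-spectrum $\mathrm{TC}_G(R)$.

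### Previous results

- Chan–Gerhardt–Klang [CGK] defined the $G\times\mathbb T$-spectrum $\mathrm{ETHH}(R)$ as the cyclic bar construction of $R$. They constructed a Dennis trace on fixed points, whose source is Merling's variant of equivariant K-theory.
- Hilman–Ramzi [HR] constructed a Dennis trace of genuine $G$-spectra from $K_G$ to their version of equivariant THH. They do not treat cyclotomic structures.
- Adamyk–Gerhardt–Hess–Klang–Kong [AGHKK] computed $\mathrm{ETHH}(H\underline{\mathbb F}_2)$ for $C_2$. Chan–Gotliboym–Klang–Wisdom [CGKW] treated equivariant cobordism spectra, and $H\underline{\mathbb F}_p$ for $C_p$ with $p$ odd, as input for a future equivariant TC.
- Chan–Wisdom [CW] computed the K-theory of $\underline{\mathbb F}_2$ for $C_2$. They also identified the $p$-completed K-theory of $\underline{\mathbb Z}$ for $C_{p^r}$ in degrees at least $2$.

Classical trace methods work because TC computes relative K-theory [DGM]. To my knowledge, no such theorem was known for an invariant built from ETHH. The obstacle is that $\mathrm{ETHH}(R)^G$ is not $\mathrm{THH}(\mathrm{Perf}_G R)$. For the sphere, $\pi_0$ of the former has a basis indexed by conjugacy classes of subgroups $H$. For the latter one needs conjugacy classes of pairs $(H,g)$ with $g\in N_G(H)/H$.

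### New results

In §2 we define $\mathrm{ETC}(R)$ by applying the classical fixed-point definition of integral TC to $\mathrm{ETHH}(R)$ inside $G$-spectra. A definition due to Gotliboym is announced in [CGK, CGKW]; I make no comparison with it.

**Theorem A.** *Let $G$ be any finite group and $R$ any ring $G$-spectrum.*

1. *If the exponent of $G$ divides $n$, there is a natural equivalence*
$$\mathrm{THH}(\mathrm{Perf}_G R)\simeq \Phi^{C_n}\big(\mathrm{ETHH}(R)^G\big).$$
2. *There is a natural equivalence of genuine $G$-spectra $\mathrm{TC}_G(R)\simeq\mathrm{ETC}(R)$.*

The order of the two fixed-point functors in (1) is essential. Combining (2) with the classical theorems gives the following.

**Theorem B.** *For connective $R$ there is a natural cyclotomic trace $K_G(R)\to \mathrm{ETC}(R)$ of genuine $G$-spectra, with these properties.*

1. *Let $R\to R'$ be a map of connective ring $G$-spectra such that each $\pi_0^HR\to\pi_0^HR'$ is surjective with nilpotent kernel. Then the following square of $G$-spectra is cartesian:*
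$$\begin{array}{ccc}K_G(R)&\to&\mathrm{ETC}(R)\\ \downarrow&&\downarrow\\ K_G(R')&\to&\mathrm{ETC}(R').\end{array}$$
2. *If each $\pi_0^HR$ is a finitely generated $\mathbb Z_p$-module, then $K_G(R)^\wedge_p\simeq\tau_{\ge0}\big(\mathrm{ETC}(R)^\wedge_p\big)$.*

**Theorem C.** *For $G=C_m$ and any commutative ring $\Lambda$,*
$$K_G(H\underline\Lambda)^G\simeq\bigoplus_{d\mid m}K(\Lambda\otimes\mathbb Z[\zeta_d]),\qquad \mathrm{ETC}(H\underline\Lambda)^G\simeq\bigoplus_{d\mid m}\mathrm{TC}(\Lambda\otimes\mathbb Z[\zeta_d]).$$
*In particular, let $G=C_{p^r}$ and $e_i=p^{i-1}(p-1)$. Then $\pi^G_*\mathrm{ETC}(H\underline{\mathbb F}_p)$ is $\mathbb Z_p^{r+1}$ in degrees $0$ and $-1$. In degree $2j-1>0$ it is the group*
$$\bigoplus_{i=1}^r\mathbb W_{je_i}(\mathbb F_p)/V_{e_i}\mathbb W_j(\mathbb F_p)$$
*of order $p^{j(p^r-r-1)}$, where $\mathbb W$ denotes big Witt vectors. All other homotopy groups vanish.*

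For a perfect field $k$ of characteristic $p$, Bökstedt periodicity says that $\pi_*\mathrm{THH}(k)=k[b]$ with $|b|=2$; see [HM1].

**Theorem D.** *Let $p$ be any prime, $k$ a perfect field of characteristic $p$, and $G=C_{p^r}$ with $r\geq1$. Then $\pi_*^G\mathrm{ETHH}(H\underline k)$ is a free $k[b]$-module. It has one generator in degree $0$, and*
$$\min(m-1,\,2p-3)+(r-1)\min(m-1,\,2p-2)$$
*generators in each degree $m\ge1$. The module $\pi_*\Phi^{C_p}\mathrm{ETHH}(H\underline k)$ is also free, with one generator in degree $0$ and $\min(m,2p-2)$ in each degree $m\ge1$.*

For $G=C_2$ this agrees with [AGHKK]. For $G=C_p$ with $p$ odd, it contradicts Theorems A and B of [CGKW], which give $m-1$ and $m$ generators respectively. The first discrepancy is in degree $2p-1$. For example, $\pi_5^{C_3}\mathrm{ETHH}(H\underline{\mathbb F}_3)$ has dimension $5$, not $6$. Remark 6.2 locates the error. We do not determine the ring structure.

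## 2. ETHH and ETC

### 2.1. Conventions

Spectra are orthogonal spectra. A spectrum with a group action is regarded as a genuine equivariant spectrum by evaluating it on representations. This is the change of universe in the definition of ETHH. Fixed points are derived, except in explicit point-set formulas.

For a finite group $\Gamma$, *cofibrant* refers to cells $\Gamma_+\wedge_LF_VD^m_+$, where $V$ is any representation of $L\le\Gamma$. We use these standard facts [HHR, Appendix B; ABGHLM, §2].

- Indexed wedges and indexed smash products preserve cofibrant spectra and cofibrations between them.
- On cofibrant spectra, the geometric fixed point functors are homotopical and monoidal. They preserve homotopy colimits and jointly detect equivalences.
- The diagonal $\Phi^LX\to\Phi^\Gamma N_L^\Gamma X$ is an isomorphism for cofibrant $X$.
- Finite indexed wedges are equivalent to indexed products (the Wirthmüller equivalence).

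A *$G$-category* is a small spectral category with a $G$-action, which may move objects. It is *cofibrant* if its mapping spectra are cofibrant and its units are cofibrations, equivariantly for the relevant stabilizers.

The small object argument, applied as in [SS] to orbits of free cells, gives cofibrant and fibrant replacements. These are the identity on objects and are natural for all equivariant functors. Fibrant replacement preserves cofibrancy. Bimodules have analogous replacements.

For cofibrant $\mathcal C$, let $\mathrm{ETHH}(\mathcal C)$ be the cyclic bar construction $\mathrm{THH}(\mathcal C)$ with its $G\times\mathbb T$-action. With one object, this is the definition of [CGK]. An *equivalence* of $G\times\mathbb T$-spectra will mean an equivalence for all finite subgroups.

### 2.2. Geometric fixed points

Let $M$ be a pointwise cofibrant equivariant $\mathcal C$-bimodule. Let $T_n(\mathcal C;M)$ be the $n$-fold cyclic bar construction. Its $j$-simplices are the wedge, over cyclic strings of $n(j+1)$ objects, of smash products of $n$ consecutive blocks of the form
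$$\mathcal C(c_0,c_1)\wedge\dots\wedge\mathcal C(c_{j-1},c_j)\wedge M(c_j,c_{j+1}).$$
The group $G$ acts diagonally, and the generator $\tau\in C_n$ rotates the blocks. Edgewise subdivision identifies $T_n(\mathcal C;\mathcal C)$ with $\mathrm{ETHH}(\mathcal C)$ as a $G\times C_n$-spectrum.

Fix $H\le G$ and put $W=N_G(H)/H$. The subgroups of $G\times C_n$ that surject onto $C_n$ and meet $G$ in $H$ are
$$\Gamma_g=\langle H,(g,\tau)\rangle,\qquad g\in W,\quad g^n=1.$$
Let $\Phi^H\mathcal C$ be the $W$-category of $H$-fixed objects, with mapping spectra $\Phi^H\mathcal C(c,d)$. For a bimodule $N$ over it, let $N_g=N(-,g(-))$.

**Lemma 2.1.** *There is a natural equivalence*
$$\mathrm{THH}\big(\Phi^H\mathcal C;(\Phi^HM)_g\big)\simeq\Phi^{\Gamma_g}T_n(\mathcal C;M).$$
*If $G$ acts trivially, this is the usual diagonal equivalence, under the canonical identification $\Phi^{\Gamma_g}=\Phi^{C_n}$.*

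A special case for cyclic $G$ appears in [CGK].

*Proof.* The simplicial levels are cofibrant and the degeneracies are cofibrations, so we may work levelwise. Only $\Gamma_g$-fixed strings contribute to geometric fixed points. In such a string every object is $H$-fixed, and each block is the $g$-translate of the preceding one. The corresponding summand is $N_H^{\Gamma_g}$ of its first block.

Apply the norm diagonal, which is given on cells by $x\mapsto(x,gx,\dots,g^{n-1}x)$. The only face map that crosses a block boundary lets the $g$-translate of the first arrow act on $M$. This is the face map for $(\Phi^HM)_g$. The last assertion follows from the formula for the diagonal. ∎

**Corollary 2.2.** *Let $\mathcal C'\subset\mathcal C$ be an invariant full subcategory. Suppose that, for every $H$, each object of $\Phi^H\mathcal C$ is up to homotopy a retract of a finite sum of objects of $\Phi^H\mathcal C'$. Then $\mathrm{ETHH}(\mathcal C')\simeq\mathrm{ETHH}(\mathcal C)$.*

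*Proof.* Every finite subgroup of $G\times\mathbb T$ has the form $\Gamma_g$ for some $H$ and $n$. Apply Lemma 2.1 and Morita invariance of THH with coefficients [BM1, §5]. ∎

Lemma 2.1 also shows that ETHH is independent of the cofibrant replacement.

### 2.3. The definition of ETC

We identify $\mathbb T/C_n$ with $\mathbb T$. Following [BM2], a *precyclotomic spectrum* is a $\mathbb T$-spectrum $X$ with equivariant maps
$$r_n\colon X(V)^{C_n}\to X(V^{C_n}).$$
These are natural for isometries of representations, commute with suspension, and satisfy $r_1=1$ and $r_mr_n=r_{mn}$. The induced maps $\Phi^{C_n}X\to X$ need not be equivalences.

The inverses of the norm diagonals give $\mathrm{THH}(\mathcal C)$ such a structure, naturally in $\mathcal C$ [ABGHLM, Mal]. So $\mathrm{ETHH}(\mathcal C)$ is a precyclotomic spectrum with $G$-action.

Let $\mathcal U=\bigoplus_{j\in\mathbb Z}\mathbb C(j)\otimes\mathbb R[G]^\infty$. Let $E\mathcal F$ be the unit sphere of $\bigoplus_{j\ne0}\mathbb C(j)^\infty$, the universal space for the finite subgroups of $\mathbb T$. Dividing weights by $n$ gives compatible identifications $\mathcal U^{C_n}=\mathcal U$ and $E\mathcal F^{C_n}=E\mathcal F$.

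For a precyclotomic spectrum $X$ with $G$-action, put
$$Q_GX(V')=\operatorname*{hocolim}_{V\subset\mathcal U}\Omega^VX(V\oplus V'),\qquad \mathrm{TF}(X)=\mathrm{Map}(E\mathcal F_+,X)^{\mathbb T}.$$
The first is the usual replacement by a $G\times\mathbb T$-$\Omega$-spectrum. The formula $f\mapsto r_n\circ f^{C_n}$ makes $Q_GX$ precyclotomic. The same formula defines operators $R_n$ on $\mathrm{TF}(X)$, which form a strict action of the multiplicative monoid $\mathbb N^\times$ of positive integers.

**Definition 2.3.** Set $\mathrm{ETC}(X)=\mathrm{TF}(Q_GX)^{h\mathbb N^\times}$ and $\mathrm{ETC}(R)=\mathrm{ETC}(\mathrm{ETHH}(R))$.

This functor preserves equivalences, because $E\mathcal F$ has finite isotropy.

For trivial $G$ we write $Q$ and $\mathrm{TC}$. If $X$ is cyclotomic, the formula is the mapping spectrum from $\mathbb S$ to $X$ in genuine cyclotomic spectra, since that category is defined as a homotopy fixed point category for $\mathbb N^\times$ [NS, §II.3]. For bounded below $X$ it is therefore the usual integral TC [NS, Theorem II.3.8]; the models of THH are compared in [DMPSW]. For unbounded $X$, TC always means this fixed-point version.

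Write $X^G$ for the precyclotomic spectrum $(Q_GX)^G$. By construction,
$$\mathrm{ETC}(X)^G\simeq\mathrm{TC}(X^G).\tag{2.1}$$
Even for $X=\mathrm{ETHH}(R)$, the spectrum $X^G$ is usually not cyclotomic. The next lemma is therefore useful.

**Lemma 2.4.** *Fix $N\ge1$. Suppose a map of precyclotomic spectra induces an equivalence on $\Phi^{C_n}$ for every multiple $n$ of $N$. Then it induces an equivalence on $\mathrm{TC}$.*

*Proof.* Apply $Q$ and let $F$ be the homotopy fibre. The map $r_N$ factors through the spectrum
$$F'(V')=\operatorname*{hocolim}_{V^{C_N}=0}F(V\oplus V')^{C_N},$$
which models $\Phi^{C_N}F$. By hypothesis, $F'$ has trivial geometric fixed points for all finite subgroups. Hence $\mathrm{TF}(QF')\simeq0$.

The composite of $R_N$ with the equivalence $\mathrm{TF}(F)\to\mathrm{TF}(QF)$ factors through $\mathrm{TF}(QF')$. So $R_N$ is null on $\mathrm{TF}(F)$.

Since $\mathbb N^\times$ is commutative, $1-R_N$ is then an $\mathbb N^\times$-equivariant self-equivalence of $\mathrm{TF}(F)$. On homotopy fixed points $R_N$ induces the identity, so this equivalence induces zero. Thus $\mathrm{TC}(F)\simeq0$. ∎

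## 3. The comparison theorem

Let $\mathcal D$ be a cofibrant $G$-category whose objects are fixed by $G$. Assume that it is *closed under orbits*: every equivariant right module $G/L_+\wedge\mathcal D(-,d)$ is equivalent to a representable module.

Let $\mathcal A$ be a cofibrant spectral category with the same objects and trivial action. Suppose given an equivariant functor $\mathcal A\to\mathcal D$ inducing equivalences $\mathcal A(c,d)\simeq\mathcal D(c,d)^G$.

**Theorem 3.1.** *The map of precyclotomic spectra $\mathrm{THH}(\mathcal A)\to\mathrm{ETHH}(\mathcal D)^G$ is an equivalence on $\Phi^{C_n}$ whenever the exponent of $G$ divides $n$. Consequently $\mathrm{TC}(\mathcal A)\simeq\mathrm{ETC}(\mathcal D)^G$.*

We will insert a $G$-space as a coefficient on both sides, and compute both sides on a generating family of $G$-spaces.

Fix $H\le G$, and put $W=N_G(H)/H$ and $\mathcal B=\Phi^H\mathcal D$. The functor $\mathcal A=\Phi^H\mathcal A\to\mathcal B$ is $W$-invariant. Let $\mathcal P_H$ be the family of proper subgroups of $H$, and put
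$$X_H=G_+\wedge_H\widetilde E\mathcal P_H .$$
For any $G$-spectrum $Z$, the Wirthmüller equivalence shows that the composite
$$(X_H\wedge Z)^G\to\Phi^H(X_H\wedge Z)=W_+\wedge\Phi^HZ\xrightarrow{\ \mathrm{pr}_1\ }\Phi^HZ\tag{3.1}$$
is an equivalence. Here $\mathrm{pr}_1$ projects to the summand indexed by $1\in W$.

The first lemma says that $\mathcal A\to\mathcal B$ satisfies the tensor product identity of a $W$-Galois extension.

**Lemma 3.2.** *For every $\mathcal B$-bimodule $N$, the functor $\mathcal A\to\mathcal B$ induces an equivalence*
$$\kappa\colon\mathrm{THH}(\mathcal A;N)\to\prod_{g\in W}\mathrm{THH}(\mathcal B;N_g).$$

*Proof.* The map is defined because $N_g=N$ as an $\mathcal A$-bimodule. Both sides preserve homotopy colimits in $N$. So it suffices to treat the free bimodules $N(x,y)=\mathcal B(x,a)\wedge\mathcal B(b,y)$. For these, the Yoneda lemma identifies $\kappa$ with
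$$\mathcal B(-,a)\otimes_{\mathcal A}\mathcal B(b,-)\to\prod_{g\in W}\mathcal B(b,a),\qquad h\otimes e\mapsto\big(g(h)\circ e\big)_g,\tag{3.2}$$
where the tensor product is derived.

For an equivariant right $\mathcal D$-module $P$, the map $P^G\to\Phi^HP$ and the action of $\mathcal B$ give
$$\alpha_P\colon P^G\otimes_{\mathcal A}\mathcal B(b,-)\to\Phi^HP(b).$$
If $P=\mathcal D(-,d)$, then $P^G\simeq\mathcal A(-,d)$, so $\alpha_P$ is an equivalence by the Yoneda lemma. Both sides preserve homotopy colimits in $P$. The modules $G/L_+\wedge\mathcal D(-,d)$ generate the stable category of equivariant modules, and they are representable by assumption. Hence $\alpha_P$ is an equivalence for every $P$.

Take $P=X_H\wedge\mathcal D(-,a)$. The map
$$P^G\to\Phi^HP\simeq\prod_W\mathcal B(-,a)$$
is $W$-invariant. Its $g$-component is therefore $g$ applied to its identity component. By (3.1), the identity component is an equivalence of $\mathcal A$-modules. This identifies $\alpha_P$ with (3.2). ∎

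Now fix $n$ divisible by the exponent of $G$. Let $\widetilde E=\widetilde E\mathcal P_{C_n}$, with trivial $G$-action. For a $G\times C_n$-spectrum $Z$ put
$$\Psi Z=(\widetilde E\wedge Z)^{G\times C_n}\simeq\Phi^{C_n}(Z^G).$$
Every $g\in W$ satisfies $g^n=1$, so it determines a subgroup $\Gamma_g$ and a natural map $\Psi Z\to\Phi^{\Gamma_g}Z$.

If $X$ is a based $G$-space and $\Gamma\le G\times C_n$ surjects onto $C_n$, the twisted diagonal gives a homeomorphism
$$X^{\Gamma\cap G}\cong(X^{\wedge n})^\Gamma.\tag{3.3}$$

**Lemma 3.3.** *For every $G\times C_n$-spectrum $Z$, the following composite is an equivalence:*
$$\chi\colon\Psi(X_H^{\wedge n}\wedge Z)\to\prod_{g\in W}W_+\wedge\Phi^{\Gamma_g}Z\xrightarrow{\ \mathrm{pr}_1\ }\prod_{g\in W}\Phi^{\Gamma_g}Z.$$

*Proof.* Expand $X_H^{\wedge n}=\bigvee_sX_s$ over $s\in(G/H)^n$. Let $\Gamma(s)\le G\times C_n$ be the stabilizer of $s$. By the Wirthmüller equivalence, restriction and projection give
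$$\Psi(X_H^{\wedge n}\wedge Z)\simeq\prod_{[s]}(\widetilde E\wedge X_s\wedge Z)^{\Gamma(s)}.$$
The product is over orbits, and we choose representatives with first coordinate $H$.

Let $\Gamma\le\Gamma(s)$. By (3.3), the space $(\widetilde E\wedge X_s)^\Gamma$ is contractible unless $\Gamma$ surjects onto $C_n$ and $\Gamma\cap G=H$. In that case $\Gamma=\Gamma_g$ for some $g$, and the space is $S^0$.

The group $\Gamma_g$ fixes $s$ exactly when
$$s=s(g):=(H,gH,\dots,g^{n-1}H).$$
In that case $\Gamma(s)=\Gamma_g$, because $\Gamma(s)\cap G\subset H$. So the factor indexed by $s(g)$ is $\Phi^{\Gamma_g}Z$, and orbits containing no $s(g)$ contribute zero.

Finally, the $s(g)$ lie in distinct orbits. The orbit of $s(g)$ equals its $G$-orbit, since $\Gamma_g$ surjects onto $C_n$. If $u\,s(g)=s(g')$ with $u\in G$, then $u\in H$. Hence $s(g)=s(g')$, so $\Gamma_g=\Gamma_{g'}$ and $g=g'$. ∎

*Proof of Theorem 3.1.* For a based $G$-CW complex $X$, let $M_X$ be the fibrant replacement of the bimodule $X\wedge\mathcal D$. Let $P_X$ be the cofibrant replacement of the $\mathcal A$-bimodule $M_X^G$. We have natural $G\times C_n$-maps
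$$T_n(\mathcal A;P_X)\to T_n(\mathcal D;M_X)\xleftarrow{\ \simeq\ }X^{\wedge n}\wedge T_n(\mathcal D;\mathcal D).$$
The second is an equivalence by Lemma 2.1. Since $G$ acts trivially on the first term, we obtain
$$\theta_X\colon\mathrm{THH}(\mathcal A;P_X)\simeq\Phi^{C_n}T_n(\mathcal A;P_X)\to\Psi\big(X^{\wedge n}\wedge T_n(\mathcal D;\mathcal D)\big).$$
We must show that $\theta_{S^0}$ is an equivalence.

The source of $\theta_X$ preserves homotopy colimits in $X$. So does the target. Indeed, by (3.3), the map $\operatorname{hocolim}(X_i^{\wedge n})\to(\operatorname{hocolim}X_i)^{\wedge n}$ becomes an equivariant equivalence after smashing with $\widetilde E$.

Take $X=X_H$. By (3.1), $P_X\simeq\mathcal B$ as an $\mathcal A$-bimodule. By Lemmas 3.3 and 2.1, $\chi$ identifies the target of $\theta_X$ with $\prod_g\mathrm{THH}(\mathcal B;\mathcal B_g)$.

The $g$-component of $\chi\theta_X$ is obtained by applying $\Phi^{\Gamma_g}$ to the displayed zigzag and then applying $\mathrm{pr}_1$. By the naturality in Lemma 2.1 and its last assertion, this component is induced by $\mathcal A\to\mathcal B$ and by the equivalence (3.1) on coefficients. Thus $\chi\theta_X$ is the map $\kappa$ of Lemma 3.2 for $N=\mathcal B$. So $\theta_{X_H}$ is an equivalence.

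Now consider the cofibre sequence
$$G_+\wedge_H(E\mathcal P_H)_+\to G/H_+\to X_H .$$
Its first term is built from cells $G/L$ with $|L|<|H|$. By induction on $|H|$, the map $\theta_{G/H_+}$ is an equivalence for every $H$. The case $H=G$ proves the first assertion. The second follows from Lemma 2.4 and (2.1). ∎

## 4. Proofs of Theorems A and B

To obtain an equivalence of genuine $G$-spectra, we apply Theorem 3.1 to a strictly functorial family of categories.

### 4.1. Encoding transfers

Let $\mathbf F$ be the following category. Its objects are maps $U\to O$ of finite $G$-sets, with $O$ an orbit. A morphism to $U'\to O'$ consists of a $G$-map $\phi\colon O'\to O$ and an equivariant family of based maps of fibres $(U_{\phi(o')})_+\to(U'_{o'})_+$.

Sending $U\to O$ to $U$ defines a functor from $\mathbf F$ to spans of finite $G$-sets. Restriction along it is fully faithful on spectral Mackey functors, that is, on genuine $G$-spectra [Nar, Theorem 6.5; BHS, §5.2]. A $G$-spectrum $Y$ restricts to the functor
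$$(U\to O)\longmapsto\Big(\prod_{o\in O}(U_o)_+\wedge Y\Big)^G.\tag{4.1}$$
So it suffices to construct a natural equivalence of functors on $\mathbf F$.

### 4.2. Matrix categories

Take $R$ cofibrant. Fix a countable $G$-set $\Omega$ containing infinitely many copies of each orbit, and a fixed point $\omega\in\Omega$.

Define a $G$-category $\mathcal M=\mathcal M(U\to O)$ as follows. An object $x$ is a family of finitely supported functions $x_o\colon\Omega\to(U_o)_+$ for $o\in O$. Its support $|x|\subset O\times\Omega$ is a finite set over $U$. Put
$$\mathcal M(x,y)=\prod_{a\in|x|}\ \bigvee_{b\in|y|,\ y(b)=x(a)}R\ \simeq\ R\wedge(|x|\times_U|y|)_+ ,\tag{4.2}$$
with matrix multiplication as composition.

This is strictly functorial on $\mathbf F$. A morphism acts on objects by reindexing along $\phi$ and composing with the based maps. It acts on (4.2) by the resulting projections, diagonals and inclusions of wedge summands.

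Choose functorial replacements $\mathcal M\leftarrow\mathcal M'\to\mathcal M''$, with $\mathcal M'$ cofibrant and $\mathcal M''$ both cofibrant and fibrant. We use three further categories, all functorial on $\mathbf F$:

- the full subcategory $\mathcal D\subset\mathcal M''$ of $G$-fixed objects;
- the cofibrant replacement $\mathcal A$ of $\mathcal D^G$;
- the full subcategory $\mathcal C\subset\mathcal M'$ of objects supported in $O\times\{\omega\}$.

The objects of $\mathcal D$ are finite $G$-sets over $U$, and every isomorphism class occurs. By (4.2), an object with support $G/L\times|y|$ represents $G/L_+\wedge\mathcal D(-,y)$. So $\mathcal D$ is closed under orbits.

For $U=G/H$, the category $\mathcal A$ is the full spectral category of the modules $R\wedge S_+$, with $S$ a finite $H$-set. These generate $\mathrm{Perf}_HR$. Morphisms of $\mathbf F$ act by pullback and pushforward of $G$-sets, that is, by restriction and induction. Thus $\mathcal A(-)$ is a strict model for the categorical Mackey functor defining $K_G(R)$ and $\mathrm{TC}_G(R)$.

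Before replacement, $\mathcal C$ is the product over $o\in O$ of categories consisting of $U_o$ disjoint copies of $R$ and a zero object. The cyclic bar construction of the $o$-th factor is $(U_o)_+\wedge\mathrm{ETHH}(R)$. We therefore have a natural zigzag of precyclotomic spectra with $G$-action:
$$\mathrm{ETHH}(\mathcal D)\to\mathrm{ETHH}(\mathcal M'')\leftarrow\mathrm{ETHH}(\mathcal C)\to\prod_{o\in O}(U_o)_+\wedge\mathrm{ETHH}(R).\tag{4.3}$$

**Lemma 4.1.** *All maps in (4.3) are equivalences.*

*Proof.* For $u\in U_o$, let $e_u$ be the object with support $\{(o,\omega)\}$ and value $u$. Let $\mathcal E\subset\mathcal C$ be the full subcategory on these objects.

If $y$ is $H$-fixed, (4.2) gives an $H$-equivalence of modules
$$\bigvee_{b\in|y|}\mathcal M(-,e_{y(b)})\to\mathcal M(-,y).$$
After applying $\Phi^H$, it exhibits $y$ as the sum of the $e_{y(b)}$ with $b\in|y|^H$. Moreover, every $e_u$ with $u\in U^H$ is a summand of a $G$-fixed object with support isomorphic to $U$. By Corollary 2.2, each of $\mathcal E$, $\mathcal C$ and $\mathcal D$ has the same ETHH as $\mathcal M''$.

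Finally, $\mathrm{ETHH}(\mathcal E)\simeq U_+\wedge\mathrm{ETHH}(R)$. Its map to the last term of (4.3) is the Wirthmüller equivalence. ∎

*Proof of Theorem A.* For (1), take $U=O=G/G$. Combine Theorem 3.1 and Lemma 4.1 with the equivalence $\Phi^{C_n}\mathrm{THH}(\mathcal A)\simeq\mathrm{THH}(\mathcal A)$.

For (2), the same results give equivalences, natural on $\mathbf F$,
$$\mathrm{TC}(\mathcal A)\simeq\mathrm{ETC}(\mathcal D)^G\simeq\mathrm{ETC}\Big(\prod_o(U_o)_+\wedge\mathrm{ETHH}(R)\Big)^G.$$
The functor ETC is built from homotopy limits, so it preserves finite indexed products. By the Wirthmüller equivalence it also preserves finite indexed wedges. The natural projection and assembly maps therefore identify the last term with (4.1) for $Y=\mathrm{ETC}(R)$. ∎

*Proof of Theorem B.* The classical trace $K\to\mathrm{TC}$ is natural in the category. So it defines $K_G(R)\to\mathrm{TC}_G(R)\simeq\mathrm{ETC}(R)$.

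Both assertions can be checked on $H$-fixed points. There the map is the classical trace of the connective ring spectrum
$$A_H(R)=\mathrm{End}(R\wedge S_+)\simeq\big(R\wedge(S\times S)_+\big)^H,\qquad S=\coprod_{L\le H}H/L,$$
since $R\wedge S_+$ generates $\mathrm{Perf}_HR$. Its $\pi_0$ is the value of the $H$-Green functor $\underline\pi_0R$ on $S\times S$.

(1) The map $\pi_0A_H(R)\to\pi_0A_H(R')$ is surjective, with kernel $I(S\times S)$, where $I=\ker(\underline\pi_0R\to\underline\pi_0R')$. Choose $N$ with $I(H/L)^N=0$ for all $L$. A composite of $N$ elements of $I(S\times S)$ is a transfer from $S^{N+1}$ of a product of $N$ elements of $I(S^{N+1})$. It therefore vanishes, and the kernel is nilpotent.

Now apply [DGM, Theorem 7.0.0.2]. It says that the trace square is cartesian for any map of connective ring spectra that is surjective with nilpotent kernel on $\pi_0$.

(2) The ring $\pi_0A_H(R)$ is a finite $\mathbb Z_p$-algebra. For such rings the $p$-completed trace is a connective cover [HM1]. By [DGM], the cofibre of the trace is the same for $A_H(R)$ as for $\pi_0A_H(R)$. ∎

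**Remark 4.2.** Theorem B(1) is false for Merling's K-theory, which is the source of the trace in [CGK]. Take $G=C_p$ and the constant Green functors on $\mathbb F_p[\epsilon]/\epsilon^2\to\mathbb F_p$. The relative term of $\mathrm{ETC}^G$ is the relative K-theory of a split nilpotent extension of discrete rings, so its $\pi_0$ vanishes.

Merling's $K_0$ is generated by representations on finitely generated projective modules. The character $1+\epsilon$ and the trivial character have distinct classes there, as their determinants differ. They have the same reduction modulo $\epsilon$, so the relative $K_0$ is nonzero.

## 5. Proof of Theorem C

Decompositions of the following kind are familiar in representation theory; compare Chen–Xi [CX]. We include the proof because §6 needs the maps.

**Lemma 5.1.** *Let $f_0,\dots,f_r$ be non-zero-divisors in a commutative ring $A$. Put $F_i=f_0\cdots f_i$, with $F_{-1}=1$, and $M_i=A/F_i$. Let $\mathcal Q$ be the category of perfect modules over $\mathrm{End}_A(\bigoplus_iM_i)$.*

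*Then $\mathcal Q$ has an $A$-linear semiorthogonal decomposition with pieces $\mathrm{Perf}(A/f_i)$. The additive functors $\mathrm{gr}_iM=F_{i-1}M/F_iM$ induce equivalences*
$$E(\mathcal Q)\simeq\bigoplus_iE(A/f_i)\qquad\text{for }E=K,\ \mathrm{THH},\ \mathrm{TC}.$$

*Proof.* View $\mathcal Q$ as the idempotent completion of bounded complexes of sums of the $M_i$, up to chain homotopy. Let $\Delta_i$ be the cone of $f_i\colon M_{i-1}\to M_i$. The $\Delta_i$ generate $\mathcal Q$.

The module $\mathrm{Hom}(M_j,M_i)$ is the $F_j$-torsion of $M_i$. Multiplication by $f_i$ identifies $M_{i-1}$ with the $F_{i-1}$-torsion of $M_i$. So the mapping complex $\mathrm{Hom}(M_j,\Delta_i)$ is acyclic for $j<i$, and is equivalent to $A/f_i$ for $j\ge i$.

It follows that $\mathrm{Hom}(\Delta_j,\Delta_i)\simeq0$ for $j<i$, and that $\mathrm{End}(\Delta_i)\simeq A/f_i$. This is the decomposition, and $E$ splits by additivity.

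Finally, $\mathrm{gr}_j\Delta_i=0$ for $j>i$, and $\mathrm{gr}_i\Delta_i=A/f_i$. So the functors $\mathrm{gr}_j$ induce a triangular matrix with identities on the diagonal. ∎

The mapping spectra between the modules $H\underline\Lambda\wedge S_+$ are discrete, with $\pi_0=\mathrm{Hom}_{\Lambda G}(\Lambda S,\Lambda S')$. This is Yoshida's description of cohomological Mackey functors; see [CW]. Hence
$$\mathrm{Perf}_G(H\underline\Lambda)\simeq\mathrm{Perf}(\Lambda\otimes Y_G),\qquad Y_G=\mathrm{End}_{\mathbb ZG}\Big(\bigoplus_{H\le G}\mathbb Z[G/H]\Big).\tag{5.1}$$

For $G=C_{p^r}$, apply Lemma 5.1 with $A=\mathbb Z[x]$ and $f_i$ the $p^i$-th cyclotomic polynomial. The $M_i$ are the transitive permutation modules, and the pieces are $\mathrm{Perf}(\mathbb Z[\zeta_{p^i}])$.

For general cyclic $G$, the ring $Y_G$ is the tensor product of the rings for its Sylow subgroups. All these rings are flat over $\mathbb Z$, and semiorthogonal decompositions are preserved by tensor products. So (5.1) has a decomposition with pieces $\mathrm{Perf}(\Lambda\otimes\mathbb Z[\zeta_d])$ for $d\mid m$. Together with Theorem A, this gives both splittings.

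For the explicit groups, note that $\mathbb F_p\otimes\mathbb Z[\zeta_{p^i}]\cong\mathbb F_p[y]/y^{e_i}$ for $i\geq1$. We use two computations of Hesselholt–Madsen [HM1, HM2]:

- $\mathrm{TC}_*(\mathbb F_p)$ is $\mathbb Z_p$ in degrees $0$ and $-1$, and zero otherwise.
- The relative K-groups of $(\mathbb F_p[y]/y^e,(y))$, which equal the relative TC-groups, are $\mathbb W_{je}(\mathbb F_p)/V_e\mathbb W_j(\mathbb F_p)$ in degree $2j-1>0$, and zero otherwise.

The stated order follows from $\sum_{i=1}^r(e_i-1)=p^r-r-1$. ∎

## 6. Proof of Theorem D

Let $G=C_{p^r}$, let $C\le G$ have order $p$, and put $W=G/C$ and $q=|W|$. Let $R=H\underline k$. It is an algebra over the inflation of $Hk$, so the spectra and maps below are $\mathrm{THH}(k)$-linear.

Let $B=\Phi^CR$, viewed as a $k$-algebra with $W$-action. It is connective with $\pi_0B=k$. Let $\widetilde{\mathrm{THH}}(B)$ be the fibre of the split map $\mathrm{THH}(B)\to\mathrm{THH}(k)$.

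**Proposition 6.1.** *The $k[b]$-module $\pi_*\big(\widetilde{\mathrm{THH}}(B)_{hW}\big)$ is free. The number of generators in degree $m\ge0$ is*
$$h_m=\begin{cases}\min(m,2p-2)&r=1,\\ \min(m,2p-1)&r\ge2.\end{cases}$$

*Proof.* **Step 1: localization.** Let $\mathcal Q\subset\mathrm{Perf}_GR$ be generated by $R\wedge G_+$ and $R\wedge G/C_+$. The first object generates $\mathrm{Perf}(kG)$. The quotient by it is generated by the second object, whose endomorphism ring there is the twisted group ring
$$(\widetilde EG\wedge R\wedge G/C_+)^C=B\rtimes W.$$
The localization theorem [BM1] gives a cofibre sequence
$$\mathrm{THH}(kG)\to\mathrm{THH}(\mathcal Q)\to\mathrm{THH}(B\rtimes W).$$

Write $A_a=k[y]/y^a$, so that $kG=A_{pq}$ and $kW=A_q$. Apply Lemma 5.1 with $A=k[y]$, $f_0=y^q$ and $f_1=y^{(p-1)q}$. The first map becomes the map
$$\mathrm{THH}(A_{pq})\to\mathrm{THH}(A_q)\oplus\mathrm{THH}(A_{(p-1)q})$$
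induced by the two quotients. The first quotient factors through the second. Hence
$$\mathrm{THH}(B\rtimes W)\simeq\mathrm{THH}(kW)\oplus\mathrm{cofib}\big(\mathrm{THH}(A_{pq})\to\mathrm{THH}(A_{(p-1)q})\big).$$

The ring map in the second summand comes from a map of pointed monoids. That summand is therefore $\mathrm{THH}(k)\otimes_kZ$, where $Z$ is the cone of the corresponding map of Hochschild complexes over $k$. Its homotopy is $k[b]\otimes H_*Z$.

**Step 2: removing the twisted group ring.** Split the cyclic bar construction of $B\rtimes W$ according to the product of the group elements. As in [GJ], this gives
$$\mathrm{THH}(B\rtimes W)\simeq\bigoplus_{g\in W}\mathrm{THH}(B;B_g)_{hW}.$$

Since $G$ is abelian, a lift of $g$ acts on $R$ by a $G$-equivariant $k$-algebra automorphism. It induces the identity on $\underline\pi_0R$. As $R$ is discrete, it is homotopic to the identity as an algebra map. Applying $\Phi^C$, we get $B_g\simeq B$ as $W$-equivariant bimodules.

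So $\mathrm{THH}(B\rtimes W)$ is a sum of $q$ copies of $\mathrm{THH}(B)_{hW}$. Likewise $\mathrm{THH}(kW)$ is a sum of $q$ copies of $\mathrm{THH}(k)_{hW}$. A summand of a bounded below graded free $k[b]$-module is free. By Step 1, our module is therefore free, with
$$h_m=\tfrac1q\dim H_mZ.$$

**Step 3: the Hochschild calculation.** The periodic bimodule resolution of $A_a$ has differentials $y-y'$ and $N_a=(y^a-y'^a)/(y-y')$. Thus the Hochschild complex is
$$A_a\xleftarrow{\,0\,}A_a\xleftarrow{\,ay^{a-1}\,}A_a\xleftarrow{\,0\,}\cdots.$$
For $c\le a$ we have $N_a=y^{a-c}N_c$ in $A_c\otimes A_c$. So the quotient $A_{pq}\to A_{(p-1)q}$ induces multiplication by $y^{q\lfloor m/2\rfloor}$ in degree $m$.

Let $u_m$ and $v_m$ be the dimensions of the kernel and cokernel of the induced map on $H_m$. Then $\dim H_mZ=v_m+u_{m-1}$ for $m\geq1$, and $H_0Z=0$.

If $r\ge2$, both complexes have zero differential. Hence
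$$v_m=q\min(\lfloor m/2\rfloor,p-1),\qquad u_m=v_m+q.$$
This gives $\dim H_mZ=q\min(m,2p-1)$.

If $r=1$, the source has homology $A_p$ in every degree. The target has homology $A_{p-1}$ in degree $0$, $A_{p-2}$ in odd degrees, and $yA_{p-1}$ in positive even degrees. Hence $u_0=1$, and for $m\ge1$,
$$v_m=\min(\lfloor(m-1)/2\rfloor,p-2),\qquad u_m=v_m+2.$$
This gives $\dim H_mZ=\min(m,2p-2)$. ∎

*Proof of Theorem D.* Write $T_G$ for $\mathrm{ETHH}(H\underline k)$ as a $G$-spectrum. The underlying spectrum of $\Phi^CT_G$ is $\mathrm{THH}(B)$. So the case $r=1$ of Proposition 6.1 proves the assertion about geometric fixed points.

For the fixed points we induct on $r$, starting from $\mathrm{THH}(k)$ for the trivial group. Regard $\Phi^C$ now as taking values in genuine $W$-spectra. Isotropy separation gives a cofibre sequence
$$\mathrm{THH}(k)\wedge BG_+\to(T_G)^G\to(\Phi^CT_G)^W.$$

The homotopy of the first term is $k[b]\otimes H_*(BG;k)$. It is generated over $k[b]$ by the image of $\pi_*R_{hG}$. The map $\pi_*R_{hG}\to\pi_*R^G=k$ is zero, because it is multiplication by $|G|$ in degree $0$. We obtain a short exact sequence
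$$0\to\pi_*^GT_G\to\pi_*^W\Phi^CT_G\to k[b]\otimes H_{*-1}(BG;k)\to0.\tag{6.1}$$
It splits, since its last term is free.

Let $R_W=R^C$, which is the $W$-spectrum $H\underline k$. The algebra map $R_W\to\Phi^CR$ is an isomorphism on $\underline\pi_0$, because transfers from the trivial group vanish. Truncation therefore gives an algebra retraction $\Phi^CR\to R_W$. Taking cyclic bar constructions gives a splitting
$$\Phi^CT_G\simeq T_W\oplus F,$$
where $F$ has underlying spectrum $\widetilde{\mathrm{THH}}(B)$.

We claim that $F$ is a free $W$-spectrum. For any nontrivial cyclic $p$-group $L$, we have $\pi_m\Phi^LH\underline k=k$ for all $m\ge0$. Indeed, these groups are the reduced Bredon homology of $S^{\infty\lambda}$, where $\lambda$ is a character of order $p$. That sphere has one orbit of cells in each dimension, and all differentials vanish with coefficients in $\underline k$.

On geometric fixed points for a nontrivial subgroup of $W$, the retraction is thus a split surjection between graded vector spaces of the same finite dimensions. It is therefore an equivalence. The same then holds for the cyclic bar constructions, which proves the claim.

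It follows that $F^W\simeq\widetilde{\mathrm{THH}}(B)_{hW}$. By induction and Proposition 6.1, the middle term of (6.1) is free. Hence so is $\pi_*^GT_G$. Compared with $\pi_*^WT_W$, it has no new generators in degree $0$, and $h_m-1$ new generators in each degree $m\ge1$. Summing over $C_p,\dots,C_{p^r}$ gives the formula. ∎

**Remark 6.2.** Section 5.1 of [CGKW] asserts a multiplicative equivalence
$$\Phi^{C_p}H\underline{\mathbb F}_p\simeq H\mathbb F_p\wedge S^1_+\wedge\Omega S^3_+$$
for odd $p$. By Proposition 6.1 the two sides have different THH, so they are not equivalent as ring spectra. The argument there treats the Tate cochains of $C_p$ as a formal algebra. They are not formal, since the degree one class has a nonzero $p$-fold Massey product. The results of [CGKW] on cobordism spectra do not use this step.
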